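\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\IIC}{\mathrm{IIC}}
\newcommand{\IPC}{\mathrm{IPC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the backbone scaling limits\\ for random walks on random critical trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben Arous, Cabezas and Fribergh showed that the random walks on the Incipient Infinite Cluster and on the Invasion Percolation Cluster of the binary tree, projected on the backbone, scale to spatially subordinated Brownian motions. We give a short proof of both results. It rests on an explicit formula for the Laplace exponent of the time spent in a branch, which is Lipschitz in the contour function of the branch. No limit theorem for random walks on trees, or for trapped random walks, is used.
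\end{abstract}

\section{Introduction}

This paper concerns the simple random walk on two random subtrees of the binary tree, the Incipient Infinite Cluster (IIC) and the Invasion Percolation Cluster (IPC). Each consists of one infinite path, the backbone, and of finite branches which slow the walk down. Kesten \cite{Kes86} proved that the walk on the IIC is subdiffusive, and Barlow and Kumagai \cite{BK06} estimated its heat kernel. The structure of the IPC was described by Angel, Goodman, den Hollander and Slade \cite{AGHS08}. Ben Arous, Cabezas and Fribergh \cite{BCF24} then found, in both cases, the scaling limit of the projection of the walk on the backbone. It is a Spatially Subordinated Brownian Motion (SSBM), built from the Brownian motion on the Continuum Random Tree (CRT).

The proof in \cite{BCF24} has two layers. One is the limit theory of randomly trapped random walks from \cite{BCCR15}. The other is the convergence of the local time at the root of a large branch, obtained by approximating the branch with subtrees having finitely many leaves, as in Croydon \cite{Cro08}. A different route, proposed in \cite[Remark 2.5]{BCF24}, goes through the invariance principles for trees and resistance forms \cite{ALW17,Cro18}; see \cite{Nod23} for local times in that setting. It calls for those general theorems, for convergence of the clusters as measured metric spaces together with their projections, and for a separate identification of the limit as an SSBM.

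Our proof needs none of these tools. For a function $w\ge0$ on $[0,1]$, let $K_w$ be the integral operator on $L^2[0,1]$ with kernel $K_w(s,t)=\min_{[s\wedge t,s\vee t]}w$, and put
\begin{equation}\label{eq:F}
F(w):=\langle\one,(I+K_w)^{-1}\one\rangle .
\end{equation}
We show that the Laplace exponent of the inverse local time at the root of a tree, discrete or continuous, is given by $F$ applied to a multiple of its contour function. Since $F$ is $1$-Lipschitz for the uniform norm, convergence of contours gives convergence of exponents. Next we embed the backbone steps in a reflected Brownian motion. Given that motion, the Laplace transform of the clock is a product over the branches, and dominated convergence turns it into the Laplace functional of a Poisson process. The same computation covers both clusters. The only limit theorems for trees that we quote are Aldous' theorem on contour functions and, for the IPC, the limit of the backbone weights. Both are also used in \cite{BCF24}, and neither involves the walk.

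Several of the ingredients are old. The view of the branches as traps, the decomposition according to their size and the limit processes are those of \cite{BCCR15,BCF24}. The embedding by Brownian local times goes back to Stone \cite{Sto63}, and was used for trap models in \cite{FIN02}. The integral equation behind \eqref{eq:F} is Kac's \cite{Kac51}. On the line, continuity of the exponent in the speed measure is part of Krein's theory of strings \cite{Kas75}. Green kernels expressed through the metric are central to \cite{Cro18}, and $K_w$ is familiar as the covariance of the Brownian snake \cite{LG99}. What we add is the observation that, in the contour parametrization, these facts reduce the problem to one resolvent identity.

\section{Statement of Results}

Throughout, $D(\R_+)$ carries the topology of uniform convergence on compact intervals. Each process whose convergence we study in this topology is continuous, or constant between the multiples of a fixed number. It therefore lives in a separable subspace, and no measurability problem arises.

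\subsection{The Incipient Infinite Cluster}

Let $\mathbb{T}_2$ be the rooted tree in which every vertex has two children. Let $\mathbb{T}_2^*$ be the same tree except that the root has a single child, and write $\PP_p$ for the law of the cluster of the root under bond percolation with parameter $p$ on $\mathbb{T}_2^*$. The IIC is the limit of the critical cluster of the root of $\mathbb{T}_2$, conditioned to reach a larger and larger height. By \cite{Kes86}, it consists of a backbone, which we identify with $\N_0$, and of independent branches $\B_k$ of law $\PP_{1/2}$, with $\B_k$ rooted at $k$.

Let $Y$ be the discrete-time simple random walk on the IIC started at $0$, and set $X^{\IIC}_t:=k$ when $Y_{\lfloor t\rfloor}\in\B_k$. Convergence in distribution refers to the annealed law.

\begin{theorem}\label{t:IIC}
As $\epsilon\to0$, the process $(\epsilon^{1/3}X^{\IIC}_{\epsilon^{-1}t})_{t\ge0}$ converges in distribution in $D(\R_+)$ to a continuous process $Z^{\IIC}$.
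\end{theorem}

We now describe the limit. Let $\ex$ be the normalized Brownian excursion. By the CRT we mean the real tree coded by
\[
W:=2\sqrt2\,\ex,
\]
which is the limit of our branches when they are conditioned to be large. Take the following independent objects:
\begin{itemize}
\item a Poisson point process $(x_i,y_i)_{i\in\N}$ on $(0,\infty)^2$ with intensity $\frac1{2\sqrt\pi}y^{-3/2}\,dx\,dy$;
\item i.i.d.\ processes $S^i$, each obtained by sampling a CRT and taking the inverse local time at the root of the Brownian motion on it (see Section~\ref{s:prelim});
\item a standard reflected Brownian motion $B$ started at $0$, with jointly continuous occupation density $L(x,t)$, $x,t\ge0$.
\end{itemize}
Define
\begin{equation}\label{eq:phi}
\phi_t:=\sum_{i}y_i^{3/2}S^i\bigl(y_i^{-1/2}L(x_i,t)\bigr),\qquad \psi_s:=\inf\{t\ge0:\phi_t>s\}.
\end{equation}

\begin{theorem}\label{t:IICdesc}
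The limit $Z^{\IIC}$ is the SSBM $(B_{\psi_s})_{s\ge0}$.
\end{theorem}

\subsection{The Invasion Percolation Cluster}

Give the vertices of $\mathbb{T}_2$ independent weights, uniform on $(0,1)$. Starting from the root, repeatedly add the lightest vertex adjacent to the current set. The IPC is the set of all vertices ever added. It too has a unique backbone \cite{AGHS08}, and we define $X^{\IPC}$ in the same way as $X^{\IIC}$.

\begin{theorem}\label{t:IPC}
As $\epsilon\to0$, the process $(\epsilon^{1/3}X^{\IPC}_{\epsilon^{-1}t})_{t\ge0}$ converges in distribution in $D(\R_+)$ to a continuous process $Z^{\IPC}$.
\end{theorem}

For a measurable function $E:(0,\infty)\to[0,\infty)$, put
\[
\nu_E(x,y):=\frac1{2\sqrt\pi}\,y^{-3/2}e^{-E_x^2y}.
\]
Let $Z^E$ be the process $B\circ\psi$ given by \eqref{eq:phi} when $(x_i,y_i)_{i\in\N}$ has intensity $\nu_E(x,y)\,dx\,dy$. The process in Theorem~\ref{t:IICdesc} is $Z^0$. The \emph{Poisson lower envelope} is the random function whose value at $x$ is the least height of a point, with abscissa at most $x$, of a unit-rate Poisson process on $(0,\infty)^2$.

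\begin{theorem}\label{t:IPCdesc}
The limit $Z^{\IPC}$ is obtained by sampling the Poisson lower envelope $E$ and then running $Z^E$.
\end{theorem}

Since $\int_0^\infty(1-e^{-\lambda y})\nu_E(x,y)\,dy=\sqrt{\lambda+E_x^2}-E_x$, the measure $\sum_iy_i\delta_{x_i}$ is the one built from inverse Gaussian subordinators in \cite{BCF24}.

These are Theorems 2.1, 2.3, 2.6 and 2.7 of \cite{BCF24}, with one correction: the constant $2\sqrt2$ in the definition of the CRT cannot be dropped (Remark~\ref{r:constant}). That paper also represents the limits as projections of Brownian motions on continuum forests. We do not need those representations and do not reprove them.

\subsection{Organization of the paper}

Section~\ref{s:embed} writes the projected walk as a time change of $B$. Section~\ref{s:IIC} proves the convergence of this time change, for branches with variable percolation parameters, and deduces Theorems~\ref{t:IIC} and~\ref{t:IICdesc}. It uses one fact about large branches, Proposition~\ref{p:key}, which is derived from formula \eqref{eq:F} in Section~\ref{s:exponents}. Section~\ref{s:IPC} deduces Theorems~\ref{t:IPC} and~\ref{t:IPCdesc}. From now on $n=\epsilon^{-1/3}\ge1$ tends to infinity along an arbitrary sequence of real numbers.

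\section{The projected walk as a time-changed Brownian motion}\label{s:embed}

A \emph{branch} is a finite rooted tree $T$ which is either a single vertex or has a root of degree one. We write $|T|$ for its number of edges. If $|T|\ge1$, let $\sigma_T$ be the return time to the root of the simple random walk on $T$, and put
\[
\Psi_T(\lambda):=\tfrac12\bigl(1-\E e^{-\lambda\sigma_T}\bigr).
\]
If $|T|=0$, put $\Psi_T:=0$.

Fix branches $(\B_k)_{k\ge0}$, attach them to $\N_0$, and let $X$ be the projected walk on the resulting tree. Let $U_k$ be independent compound Poisson processes with Laplace exponents $\Psi_{\B_k}$, independent of $B$. Set $\theta_0:=0$ and $\theta_{j+1}:=\inf\{t>\theta_j:|B_t-B_{\theta_j}|=1/n\}$, and let $J_n(t):=\max\{j:\theta_j\le t\}$. The clock and its inverse are
\begin{equation}\label{eq:clock}
\phi^n_t:=n^{-3}J_n(t)+n^{-3}\sum_{k\ge0}U_k\bigl(nL(k/n,t)\bigr),\qquad \psi^n_s:=\inf\{t\ge0:\phi^n_t>s\}.
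\end{equation}

\begin{lemma}\label{l:embed}
The walk can be constructed so that $|n^{-1}X_{n^3s}-B_{\psi^n_s}|\le1/n$ for all $s\ge0$.
\end{lemma}

\begin{proof}
The sequence $V_j:=nB_{\theta_j}$ is a simple random walk on $\N_0$. During $[\theta_j,\theta_{j+1}]$, the function $nL(k/n,\cdot)$ grows only for $k=V_j$. Call its increment $\zeta_j$. The local time of a Brownian motion at its starting point, up to the time it has moved by $1/n$, is exponential with mean $1/n$. By symmetry it is independent of the direction of the move, and reflection doubles it at $0$. So, by the strong Markov property, given $V$ the $\zeta_j$ are independent exponential variables of rates $b_j/2$, where $b_j\in\{1,2\}$ is the number of neighbours of $V_j$ in $\N_0$.

For each $k$ with $|\B_k|\ge1$, take a Poisson process of rate $1/2$ on $\R_+$. Mark each of its points with an independent excursion from the root of the simple random walk on $\B_k$. We realize $U_k(u)$ as the total length of the excursions that mark points of $(0,u]$.

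Now build a path in stages $j=0,1,\dots$. Stage $j$ starts at $k=V_j$. It runs through the excursions whose points lie in the interval of length $\zeta_j$ swept by $nL(k/n,\cdot)$ during $[\theta_j,\theta_{j+1}]$, and ends with a step to $V_{j+1}$. Different stages use disjoint pieces of the Poisson processes. Hence, given $V$, the stages are independent, and if $|\B_k|\ge1$ then stage $j$ contains $i$ excursions with probability $b_j(1+b_j)^{-i-1}$. This is the law of the simple random walk cut at its backbone steps, because that walk enters the branch from $k$ with probability $1/(1+b_j)$.

Stage $j$ begins at time $n^3\phi^n_{\theta_j}$. Thus, if $\phi^n_{\theta_j}\le s<\phi^n_{\theta_{j+1}}$, then $n^{-1}X_{n^3s}=B_{\theta_j}$ and $\psi^n_s\in[\theta_j,\theta_{j+1}]$. On that interval $B$ stays within $1/n$ of $B_{\theta_j}$.
\end{proof}

\section{Convergence for the IIC: proof of Theorems \ref{t:IIC} and \ref{t:IICdesc}}\label{s:IIC}

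The two theorems are the case $p^n_k=1/2$, $E=0$ of the following statement.

\begin{proposition}\label{p:general}
Suppose that, for each $n$, the branches $\B_k$ are independent with laws $\PP_{p^n_k}$, where the numbers $p^n_k\in(0,1/2]$ satisfy
\begin{equation}\label{eq:hyp}
n\bigl(1-2p^n_{\lfloor nx\rfloor}\bigr)\to E_x<\infty\qquad\text{for almost every }x>0.
\end{equation}
Then $Z^E$ is continuous, and $(n^{-1}X_{n^3s})_{s\ge0}$ converges to $Z^E$ in distribution in $D(\R_+)$.
\end{proposition}

\subsection{Large branches}

The tree $\mathbb{T}_2^*$ has $\frac1{m+1}\binom{2m}m$ subtrees with $m$ edges that contain the root, and each has $\PP_p$-probability $p^m(1-p)^{m+1}$. So, given $|T|=m$, the branch is uniform whatever the value of $p$. We denote this uniform branch by $T_m$. Moreover,
\[
\PP_p(|T|=m)=(1-p)\,\frac{4^{-m}}{m+1}\binom{2m}m\bigl(1-(1-2p)^2\bigr)^m .
\]
Recall that $4^{-m}\binom{2m}m$ is bounded by $(\pi m)^{-1/2}$ and asymptotic to it. With $k=\lfloor nx\rfloor$ and $m=\lceil n^2y\rceil$, assumption \eqref{eq:hyp} therefore gives, for almost every $x>0$ and all $y>0$,
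\begin{equation}\label{eq:size}
n^3\,\PP_{p^n_k}(|T|=m)\le(m/n^2)^{-3/2},\qquad n^3\,\PP_{p^n_k}(|T|=m)\to\nu_E(x,y).
\end{equation}

Given $W$, the inverse local time at the root of the CRT is a subordinator. Let $f_W$ be its Laplace exponent. The next result is proved in Section~\ref{s:exponents}.

\begin{proposition}\label{p:key}
We have $\Psi_T(\lambda)\le\lambda|T|$ for every branch $T$, and $f_W(\lambda)\le\lambda$. The trees $(T_m)_{m\ge1}$ can be coupled with $W$ so that, almost surely, for all $y,\lambda>0$,
\[
n\,\Psi_{T_{\lceil n^2y\rceil}}(\lambda/n^3)\to y^{-1/2}f_W(y^{3/2}\lambda).
\]
\end{proposition}

The limit is the Laplace exponent of $u\mapsto y^{3/2}S^i(y^{-1/2}u)$, given the tree from which $S^i$ is built.

\subsection{Convergence of the clock}

Let $\phi$ be the clock \eqref{eq:phi} of $Z^E$.

\begin{lemma}\label{l:phi}
Almost surely, $\phi$ is finite, strictly increasing and unbounded. Hence $\psi$ and $Z^E$ are continuous.
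\end{lemma}

\begin{proof}
As $f_W(\lambda)\le\lambda$, we have $\E S^i(u)\le u$. Given $B$ and the Poisson points, $\phi_t$ thus has mean at most $\sum_iy_iL(x_i,t)$. This is finite because $L(\cdot,t)$ is bounded with compact support and $\int_0^\infty(1\wedge y)y^{-3/2}dy<\infty$.

Each $S^i$ is strictly increasing and unbounded, being the inverse of a finite continuous local time. For $s<t$, the continuous function $L(\cdot,t)-L(\cdot,s)$ has integral $t-s$, so it is positive on some interval. The $x_i$ are dense since $\int_0^\infty\nu_E(x,y)\,dy=\infty$ for all $x$. Hence $\phi_t>\phi_s$. Finally $L(x_1,t)\to\infty$ by recurrence, so $\phi_t\to\infty$.
\end{proof}

\begin{lemma}\label{l:clock}
For almost every path $B$, conditionally on $B$, the finite-dimensional distributions of $\phi^n$ converge to those of $\phi$.
\end{lemma}

\begin{proof}
Fix the path $B$. Expectations are over everything else, including the branches, and constants may depend on $B$. Since $B$ is locally H\"older of order $2/5$, we have $J_n(t)=O(n^{5/2})$. So we may drop the term $n^{-3}J_n$ from \eqref{eq:clock}.

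Fix $0=t_0<\dots<t_r$ and $\lambda_1,\dots,\lambda_r>0$. The functions $\Delta_j(x):=L(x,t_j)-L(x,t_{j-1})$ are continuous and vanish outside some interval $[0,R]$. The branches are independent and the $U_k$ are subordinators given the branches, so
\begin{equation}\label{eq:product}
\E\exp\Bigl(-\sum_j\lambda_j(\phi^n_{t_j}-\phi^n_{t_{j-1}})\Bigr)=\prod_{k\ge0}(1-q_{n,k}),
\qquad q_{n,k}:=\sum_{m\ge1}\PP_{p^n_k}(|T|=m)\,g_n(k,m),
\end{equation}
where
\[
g_n(k,m):=1-\E\exp\Bigl(-\sum_j\Delta_j(k/n)\;n\Psi_{T_m}(\lambda_j/n^3)\Bigr).
\]
With $k=\lfloor nx\rfloor$ and $m=\lceil n^2y\rceil$, put $H_n(x,y):=n^3\,\PP_{p^n_k}(|T|=m)\,g_n(k,m)$. Then $q_{n,k}$ is the integral of $H_n$ over the strip $[k/n,(k+1)/n)\times(0,\infty)$.

By Proposition~\ref{p:key}, $g_n(k,m)\le C\min(1,m/n^2)\,\one_{\{k/n\le R\}}$. Together with \eqref{eq:size} and $m/n^2\ge y$, this gives the integrable bound
\[
H_n(x,y)\le C\min(y^{-3/2},y^{-1/2})\,\one_{\{x\le R+1\}}.
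\]
In particular $\max_kq_{n,k}=O(1/n)$. By \eqref{eq:size}, Proposition~\ref{p:key} and bounded convergence, $H_n$ converges almost everywhere to $\nu_E\,g$, where
\[
g(x,y):=1-\E\exp\Bigl(-\sum_j\Delta_j(x)\,y^{-1/2}f_W(y^{3/2}\lambda_j)\Bigr).
\]
Dominated convergence gives $\sum_kq_{n,k}\to\iint\nu_E\,g$, so the product in \eqref{eq:product} tends to $\exp(-\iint\nu_E\,g)$. By the exponential formula for the marked Poisson process $(x_i,y_i,S^i)_{i\in\N}$, this limit equals $\E\exp(-\sum_j\lambda_j(\phi_{t_j}-\phi_{t_{j-1}}))$.
\end{proof}

\subsection{Proof of Proposition \ref{p:general}}

Condition on $B$. The inverses $\psi^n$ and $\psi$ depend only on the values of the clocks at rational times. By Lemma~\ref{l:clock} and Skorohod's representation theorem, we may assume that almost surely $\phi^n_t\to\phi_t$ for all rational $t$.

Fix $s\ge0$. If $t>\psi_s$ is rational, then $\phi_t>s$, so $\psi^n_s\le t$ for large $n$. If $t<\psi_s$ is rational, then $\phi_t<s$ because $\phi$ is strictly increasing, so $\psi^n_s\ge t$ for large $n$. Thus $\psi^n\to\psi$ pointwise. These functions are monotone and $\psi$ is continuous, so the convergence is locally uniform. Hence $B\circ\psi^n\to B\circ\psi$ locally uniformly.

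Averaging over $B$, we find that $B\circ\psi^n$ converges to $Z^E$ in distribution. Lemma~\ref{l:embed} completes the proof. \qed

\section{Laplace exponents of inverse local times}\label{s:exponents}

This section proves Proposition~\ref{p:key}, and uses no result of Section~\ref{s:IIC}.

\subsection{Preliminaries}\label{s:prelim}

In a rooted tree, $\rho$ is the root, $|v|$ is the height of $v$, and $u\wedge v$ is the last common ancestor of $u$ and $v$.

\subsubsection{Contour functions}

Let $T$ be an ordered branch with $m\ge1$ edges. Let $\rho=v_0,v_1,\dots,v_{2m}=\rho$ be its depth-first tour, which crosses each edge once in each direction. Each vertex $u$ occurs $\deg(u)$ times among $v_0,\dots,v_{2m-1}$, and $|v_i\wedge v_j|=\min_{i\le l\le j}|v_l|$ for $i\le j$. The contour function of $T$ is the step function $c_T(s):=|v_{\lfloor2ms\rfloor}|$, $s\in[0,1]$.

Aldous' theorem \cite[Theorem 23]{Ald93} concerns a critical aperiodic Galton--Watson tree with offspring variance $\varsigma^2\in(0,\infty)$, conditioned to have $m$ vertices. It states that the linearly interpolated contour function, divided by $\sqrt m$, converges in distribution to $(2/\varsigma)\ex$ in $C[0,1]$. Removing the root of $T_m$ leaves such a tree, with Binomial$(2,1/2)$ offspring and $\varsigma^2=1/2$. The extra edge and the interpolation change the contour function by a bounded amount. By Skorohod's theorem we can therefore couple the $T_m$ with $W=2\sqrt2\,\ex$ so that
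\begin{equation}\label{eq:aldous}
\|m^{-1/2}c_{T_m}-W\|_\infty\to0\qquad\text{almost surely.}
\end{equation}

\subsubsection{Brownian motion on the CRT}

Let $w$ be a typical realization of $W$. The real tree it codes is the quotient of $[0,1]$ by the pseudometric $w(s)+w(t)-2K_w(s,t)$. We write $[s]$ for the class of $s$. The root is $[0]$, the measure $\mu$ is the image of Lebesgue measure, and $|[s]\wedge[t]|=K_w(s,t)$.

The Brownian motion $\xi$ on this tree is a diffusion which is reversible for $\mu$; see \cite{Ald91,Kre95} and \cite[\S2.2]{Cro08}. If $\tau$ is the hitting time of the root, one of its defining properties is that
\begin{equation}\label{eq:green}
\E_v\int_0^\tau g(\xi_t)\,dt=2\int|u\wedge v|\,g(u)\,\mu(du)
\end{equation}
for bounded measurable $g$. The local time $\ell$ at the root is a continuous additive functional that grows only when $\xi=\rho$. It is normalized as an occupation density with respect to $\mu$. Equivalently, $v\mapsto\E_v\int_0^\infty e^{-\lambda t}d\ell_t$ is the $\mu$-density of the $\lambda$-resolvent kernel started at $\rho$ \cite[\S\S3.6--3.7]{MR06}. In particular,
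\begin{equation}\label{eq:norm}
\int\mu(dv)\,\E_v\int_0^\infty e^{-\lambda t}\,d\ell_t=\frac1\lambda .
\end{equation}
For the motion started at $\rho$, the inverse $S(u):=\inf\{t:\ell_t>u\}$ is a subordinator, and $f_w$ is defined by $\E_\rho e^{-\lambda S(u)}=e^{-uf_w(\lambda)}$.

\subsection{The formula and its continuity}

In the next lemma, $w$ and $w'$ are nonnegative functions on $[0,1]$, each of them continuous or a step function.

\begin{lemma}\label{l:F}
The operator $I+K_w$ is invertible, so \eqref{eq:F} makes sense. Moreover $0\le F(w)\le1$ and $|F(w)-F(w')|\le\|w-w'\|_\infty$.
\end{lemma}

\begin{proof}
We have $K_w(s,t)>r$ exactly when $s$ and $t$ lie in the same component of $\{w>r\}$. Summing over these components $A$,
\[
\langle g,K_wg\rangle=\int_0^\infty\sum_A\Bigl(\int_Ag\Bigr)^2dr\ge0 .
\]
So $(I+K_w)^{-1}$ exists, is positive, and has norm at most $1$. Also
\[
(I+K_w)^{-1}-(I+K_{w'})^{-1}=(I+K_w)^{-1}(K_{w'}-K_w)(I+K_{w'})^{-1}.
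\]
The kernel of $K_{w'}-K_w$ is bounded by $\|w-w'\|_\infty$, and hence so is its norm on $L^2[0,1]$.
\end{proof}

\begin{lemma}\label{l:formula}
For a branch $T$ with $m\ge1$ edges, a typical realization $w$ of $W$, and $\lambda>0$,
\begin{equation}\label{eq:formula}
\Psi_T(\lambda)=m(1-e^{-\lambda})\,F\bigl(2m(e^\lambda-1)\,c_T\bigr),\qquad f_w(\lambda)=\lambda\,F(2\lambda w).
\end{equation}
\end{lemma}

\begin{proof}
In both cases let $\tau\ge0$ be the hitting time of the root and put $h(v):=\E_ve^{-\lambda\tau}$, so that $h(\rho)=1$.

Consider first the walk on $T$. Started from $u\ne\rho$, it visits $u$ on average $\deg(u)|u|$ times before $\tau$. Started from $v$, it reaches $u$ before $\tau$ with probability $|u\wedge v|/|u|$. Both facts follow from gambler's ruin. Take expectations in $1-e^{-\lambda\tau}=(e^\lambda-1)\sum_{0\le j<\tau}e^{-\lambda(\tau-j)}$ and use the Markov property at time $j$. This gives
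\begin{equation}\label{eq:kac}
1-h(v)=(e^\lambda-1)\sum_u|u\wedge v|\deg(u)\,h(u).
\end{equation}
For the function $g(s):=h(v_{\lfloor2ms\rfloor})$, this equation reads $g+2m(e^\lambda-1)K_{c_T}g=\one$. Therefore
\[
\sum_u\deg(u)h(u)=2m\langle\one,g\rangle=2m\,F\bigl(2m(e^\lambda-1)c_T\bigr).
\]
Let $o$ be the child of the root. Then $|u\wedge o|=1$ for every $u\ne\rho$, so \eqref{eq:kac} at $v=o$ yields
\[
2\Psi_T(\lambda)=1-e^{-\lambda}h(o)=(1-e^{-\lambda})+e^{-\lambda}(1-h(o))=(1-e^{-\lambda})\sum_u\deg(u)h(u).
\]
This proves the first formula.

On the real tree, start from $1-e^{-\lambda\tau}=\lambda\int_0^\tau e^{-\lambda(\tau-t)}dt$. The Markov property and \eqref{eq:green} show that $g(s):=h([s])$ solves $g+2\lambda K_wg=\one$. Hence $\int h\,d\mu=F(2\lambda w)$. The local time does not grow before $\tau$, so
\[
\E_v\int_0^\infty e^{-\lambda t}d\ell_t=h(v)\int_0^\infty\E_\rho e^{-\lambda S(u)}du=\frac{h(v)}{f_w(\lambda)} .
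\]
Integrating against $\mu$ and using \eqref{eq:norm} gives $f_w(\lambda)=\lambda\int h\,d\mu$, which is the second formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
The two bounds follow from \eqref{eq:formula} and $F\le1$. For $m=\lceil n^2y\rceil$,
\[
nm(1-e^{-\lambda/n^3})\to\lambda y\qquad\text{and}\qquad m^{3/2}(e^{\lambda/n^3}-1)\to\lambda y^{3/2}.
\]
So, under the coupling \eqref{eq:aldous}, Lemmas~\ref{l:F} and~\ref{l:formula} give
\[
n\Psi_{T_m}(\lambda/n^3)\to\lambda y\,F(2\lambda y^{3/2}W)=y^{-1/2}f_W(y^{3/2}\lambda).\qedhere
\]
\end{proof}

\begin{remark}\label{r:constant}
In \cite{BCF24} the CRT is coded by $\ex$, and Lemma 5.4 there asserts that a constant factor in the coding function does not affect the local time at the root. It does affect it. By \eqref{eq:formula}, $f_{aw}(\lambda)=\lambda F(2a\lambda w)=a^{-1}f_w(a\lambda)$, so multiplying distances by $a$ replaces $S$ by $aS(\cdot/a)$. Since $K_w$ is positive and nonzero on $\one$, this exponent is strictly decreasing in $a$. The law of $\phi$ therefore depends on $a$, and so does that of $B\circ\psi$, whose quadratic variation is $\psi$. The descriptions of the limits in \cite{BCF24} must be read with the CRT coded by $2\sqrt2\,\ex$. In terms of inverse local times $\tilde S^i$ for the tree coded by $\ex$, the clock is $\phi_t=\sum_i\sqrt8\,y_i^{3/2}\tilde S^i\bigl(L(x_i,t)/\sqrt{8y_i}\bigr)$.
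\end{remark}

\section{Convergence for the IPC: proof of Theorems \ref{t:IPC} and \ref{t:IPCdesc}}\label{s:IPC}

Let $M_k\in(1/2,1)$ be the largest weight on the backbone beyond its $k$-th vertex. This sequence is nonincreasing. We use two results of \cite{AGHS08}. They are stated there for edge weights, which is the same model once each non-root vertex is identified with the edge to its parent.
\begin{enumerate}
\item Given $(M_k)_{k\ge0}$, the branches are independent and $\B_k$ has law $\PP_{1-M_k}$. This is \cite[Proposition 2.1 and Lemma 2.2]{AGHS08}; on the binary tree the dual of a parameter $p$ is $1-p$.
\item For each $\delta>0$, as the integer $j$ tends to infinity, $(j(2M_{\lceil jx\rceil}-1))_{x>\delta}$ converges in distribution, in the Skorohod topology, to the Poisson lower envelope $(E_x)_{x>\delta}$. This is \cite[Proposition 3.3]{AGHS08}.
\end{enumerate}

The envelope is almost surely continuous at each fixed point, so the second result gives convergence of finite-dimensional distributions. By Skorohod's theorem, there are copies $M^j$ of $M$, coupled with $E$, such that almost surely $j(2M^j_{\lceil jx\rceil}-1)\to E_x$ for all rational $x>0$.

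Put $j=\lfloor n\rfloor$ and $p^n_k:=1-M^j_k$. If $0<x'<x<x''$ with $x',x''$ rational, then $\lceil jx'\rceil\le\lfloor nx\rfloor\le\lceil jx''\rceil$ for large $n$. By monotonicity, \eqref{eq:hyp} holds at every continuity point of $E$, hence almost everywhere. By the first result, Proposition~\ref{p:general} applies conditionally on $E$ and the $M^j$, and gives convergence to $Z^E$. Averaging over these variables, by bounded convergence, proves Theorems~\ref{t:IPC} and~\ref{t:IPCdesc}. \qed

\end{document}
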